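# The optimal secrecy gain of even unimodular lattices and the Belfiore–Solé conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oggier, Solé and Belfiore proved that the best secrecy gain of an $n$-dimensional even unimodular lattice is at least $(\frac12-o(1))\theta^n$, where $\theta=1.08643\ldots$. We show that it equals $\frac12\theta^n$ up to an exponentially small *additive* error, for both the weak and the strong gain. We prove the Belfiore–Solé conjecture for all Construction A lattices of binary self-dual codes, for extremal even unimodular lattices in every dimension, and for almost all even unimodular lattices. For isodual lattices we determine, up to a constant factor, how large the gain must be to force the conjecture. We also prove that $\log\Theta_\Lambda(y)$ is strictly convex in $\log y$ for every lattice, which gives a sharp replacement for the conjecture on the whole isodual class.

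## 1. Introduction

All lattices have full rank in $\mathbb R^n$. Put
$$\Theta_\Lambda(y)=\sum_{x\in\Lambda}e^{-\pi y|x|^2},\qquad \vartheta=\Theta_{\mathbb Z},\qquad \theta=\vartheta(1)=1.08643\ldots$$
Jacobi's formula states that $\Theta_\Lambda(y)=\operatorname{vol}(\Lambda)^{-1}y^{-n/2}\Theta_{\Lambda^*}(1/y)$.

A lattice is *unimodular* if $\Lambda=\Lambda^*$, *isodual* if it is isometric to $\Lambda^*$, and *formally unimodular* if $\Theta_\Lambda=\Theta_{\Lambda^*}$. Each condition implies the next, and all force volume one. For such a lattice, the secrecy function and the weak and strong secrecy gains are
$$\Xi_\Lambda(y)=\frac{\vartheta(y)^n}{\Theta_\Lambda(y)}=\Xi_\Lambda(1/y),\qquad \chi(\Lambda)=\Xi_\Lambda(1),\qquad \chi^{s}(\Lambda)=\sup_{y>0}\Xi_\Lambda(y).$$

For $8\mid n$, let $\Omega_n$ be the set of isometry classes of even unimodular lattices in $\mathbb R^n$, and let $\chi_n=\max_{\Omega_n}\chi$. A lattice in $\Omega_n$ is *extremal* if it has no vector with $0<|x|^2\le 2\lfloor n/24\rfloor$.

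### Previous results

**The optimal gain.** The main result of Oggier, Solé and Belfiore [1] is $\chi_n\ge(\frac12-o(1))\theta^n$. The Gaussian energy bound of Cohn and de Courcy-Ireland [2] gives $\Theta_\Lambda(1)\ge2-o(1)$ for all lattices of volume one. Together these yield $\chi_n=\frac12\theta^n+o(\theta^n)$.

**The conjecture.** Belfiore and Solé [3] conjectured that $\chi^s=\chi$ for unimodular lattices. Conjecture 1 of [1] extends this to isodual lattices. That extension was disproved by Ernvall-Hytönen and Sethuraman [4].

The conjecture has been verified for the known extremal even unimodular lattices [5], in small dimensions [6], for certain infinite families [7], and for individual lattices built from codes [8, 9]. For Construction A lattices of binary self-dual codes, Bollauf and Lin [9] check unimodality case by case and prove an averaged version in general.

The related inequality $\Xi_\Lambda\ge1$ was proved by Kominers for this Construction A family [10] and for unimodular lattices with $n\le32$ [11]. Shi, Dai and Solé [12] proved it for extremal lattices. That inequality does not locate the maximum of $\Xi_\Lambda$.

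### New results

A *random* $\Lambda\in\Omega_n$ is chosen with probability proportional to $1/|\operatorname{Aut}\Lambda|$.

**Theorem 1.** *Let $8\mid n$.*

*(a) We have*
$$\max_{\Omega_n}\chi^s=\chi_n=\tfrac12\theta^n+O\big(0.91^{\,n/24}\big).$$

*(b) If $\Omega_n$ contains an extremal lattice, then the maximizers of either gain are exactly the extremal lattices. They satisfy $\chi^s=\chi$.*

*(c) A random $\Lambda\in\Omega_n$ satisfies $\chi^s=\chi$ with probability $1-O(0.124^{\,n/24})$. Moreover, $\mathbb E\,|\chi^s(\Lambda)-\frac12\theta^n|=O(0.91^{\,n/24})$.*

For example, (b) and the values computed in [1] give $\chi_{72}\approx195.69$ and $\chi_{80}\approx379.57$, while $\frac12\theta^{72}\approx195.54$ and $\frac12\theta^{80}\approx379.55$.

Section VI-B of [1] asserts that *every* lattice in $\Omega_n$ has gain about $\frac12\theta^n$ for large $n$. This fails for $E_8^{n/8}$, whose gain is $(4/3)^{n/8}$. Part (c) is a correct version of that assertion.

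**Theorem 2.** *(a) If $\Lambda$ is formally unimodular and $y\ne1$, then*
$$\Xi_\Lambda(y)<\frac{\theta^n}{\min\{\Theta_\Lambda(1),\,1+n/12\}}.$$
*In particular, if $\Theta_\Lambda(1)\le1+n/12$, then $\Xi_\Lambda$ has its unique global maximum at $y=1$.*

*(b) For every sufficiently large even $n$, there is an isodual lattice with $\Theta_\Lambda(1)\le25n$ and $\chi^s(\Lambda)>\chi(\Lambda)$.*

For a binary linear code $C\subseteq\mathbb F_2^n$, put $\Lambda_C=2^{-1/2}\{x\in\mathbb Z^n:x\bmod2\in C\}$. This lattice is unimodular exactly when $C$ is self-dual.

**Theorem 3.** *The Belfiore–Solé conjecture holds for $\Lambda_C$ for every binary self-dual code $C$. More precisely, unless $\Lambda_C\cong\mathbb Z^n$, the function $\Xi_{\Lambda_C}$ is strictly increasing on $(0,1]$ and strictly decreasing on $[1,\infty)$.*

Since $\Xi_\Lambda(y)\to1$ as $y\to\infty$, this contains the Gaussian mass inequality of [10].

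**Theorem 4.** *For every lattice $\Lambda$, the function $s\mapsto\log\Theta_\Lambda(e^s)$ is strictly convex. Consequently, if $\Lambda$ is formally unimodular, then $y^{n/4}\Theta_\Lambda(y)$ has its unique minimum at $y=1$. Equivalently,*
$$\frac{\Xi_\Lambda(y)}{\Xi_\Lambda(1)}<\left(\frac{y^{1/4}\vartheta(y)}{\theta}\right)^n\qquad(y\ne1).\tag{1}$$
*For every even $n$ and every $y$, the right side is the supremum of the left side over isodual lattices.*

For $\Lambda=\mathbb Z$, the convexity is due to Faulhuber and Steinerberger [13].

We do not settle the Belfiore–Solé conjecture for arbitrary unimodular lattices.

## 2. Proof of Theorem 2(a)

Choose $x\in\Lambda$ with probability $e^{-\pi|x|^2}/\Theta_\Lambda(1)$, and put $S=\pi|x|^2$. Then
$$\Theta_\Lambda(1+s)=\Theta_\Lambda(1)\,\mathbb E e^{-sS},\qquad(\log\Theta_\Lambda)''(1)=\operatorname{Var}S.$$
If $\Lambda$ is formally unimodular, differentiating Jacobi's formula at $y=1$ gives
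$$\mathbb ES=\mu:=n/4.$$
For $\mathbb Z^n$ we have $\operatorname{Var}S=nV$, where
$$V=\frac{2\pi^2}{\theta}\sum_{r\ge1}r^4e^{-\pi r^2}-\frac1{16}.$$
The sum lies between $0.0432$ and $0.0433$, so
$$0.7<V<0.75.\tag{2}$$

By symmetry we may assume $y=1+s$ with $s>0$. Let
$$\varphi(u)=\frac{1-e^{-u}}{u}=\int_0^1e^{-ur}\,dr,$$
which is decreasing and convex. For $T>1$ define
$$B(T)=1+(T-1)\exp\left(-\frac{s\mu T}{T-1}\right),\qquad\text{so that}\qquad \frac{B(T)}T=1-s\mu\,\varphi\left(\frac{s\mu T}{T-1}\right).$$
The first formula shows that $B(T)$ increases with $T$. The second shows that $B(T)/T$ decreases.

*A lower bound for $\Lambda$.* Let $T=\Theta_\Lambda(1)$. The event $x\neq0$ has probability $1-1/T$. Conditioned on it, $S$ is nonconstant and has mean $\mu T/(T-1)$. Jensen's inequality gives
$$\Theta_\Lambda(1+s)>B(T).\tag{3}$$

*An upper bound for $\mathbb Z^n$.* Now let $S$ be the variable attached to $\mathbb Z^n$. By (2), $\mathbb ES^2/\mu=\mu+4V<\mu+3$. Jensen's inequality, for the probability measure with density $S/\mu$, gives
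$$\frac{\vartheta(1+s)^n}{\theta^n}=1-s\,\mathbb E[S\varphi(sS)]\le1-s\mu\,\varphi\left(\frac{s\,\mathbb ES^2}{\mu}\right)\le1-s\mu\,\varphi\big(s(\mu+3)\big).$$
Put $T_0=1+n/12$. Then $\mu T_0/(T_0-1)=\mu+3$, so
$$\frac{\vartheta(1+s)^n}{\theta^n}\le \frac{B(T_0)}{T_0}.\tag{4}$$

Let $T_1=\min\{T,T_0\}$. By (3), (4) and the two monotonicity properties of $B$,
$$\Theta_\Lambda(1+s)>B(T_1)\ge T_1\frac{B(T_0)}{T_0}\ge T_1\frac{\vartheta(1+s)^n}{\theta^n}.$$
This is the claim. ∎

## 3. Proof of Theorem 1

Write $n=24m+8\ell$ with $\ell\in\{0,1,2\}$, and let $q=e^{2\pi iz}$. We use the standard modular forms [14, Ch. VII]
$$E_4=1+240\sum_{r\ge1}\sigma_3(r)q^r,\qquad E_6=1-504\sum_{r\ge1}\sigma_5(r)q^r,\qquad\Delta=q\prod_{r\ge1}(1-q^r)^{24}.$$
The function $j=E_4^3/\Delta$ satisfies
$$j-1728=\frac{E_6^2}{\Delta},\qquad H:=\frac{E_4^2}{E_6}=-\frac{q\,dj/dq}{j-1728}.$$
The zeros of $E_6$ are simple and form the orbit $SL_2(\mathbb Z)\,i$.

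For $\Lambda\in\Omega_n$, let $a_r$ be the number of vectors with $|x|^2=2r$. Then $F=\sum a_rq^r$ equals $E_4^\ell\Delta^mQ(j)$ for a polynomial $Q$, and $F(i)=\Theta_\Lambda(1)$.

Define $G$ and its Laurent coefficients at $q=0$ by
$$G=E_4(i)^\ell\Delta(i)^m\,\frac{E_4^{2-\ell}}{E_6\,\Delta^m}=\sum_{r\le m}w_rq^{-r}.$$
The next two lemmas adapt Siegel's constant-term method (see [15]) and the contour shift of Duke and Jenkins [16].

**Lemma 5.** *All $w_r$ with $r\le m$ are positive, and $\Theta_\Lambda(1)=\sum_{r=0}^mw_ra_r$. Hence $\Theta_\Lambda(1)\ge w_0$, with equality exactly when $\Lambda$ is extremal.*

*Proof.* The series $E_4$ and $q/\Delta$ have nonnegative coefficients and constant term one. Expanding $1/E_6$ as a geometric series shows that all its coefficients are positive. Thus $w_r>0$.

We have $FG=E_4(i)^\ell\Delta(i)^m\,Q(j)H$, and
$$Q(j)H=Q(1728)\,H-\frac{Q(j)-Q(1728)}{j-1728}\;q\frac{dj}{dq}.$$
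The last term is $q\,d/dq$ of a polynomial in $j$, so its constant term is zero. The constant term of $H$ is one, and $j(i)=1728$. Therefore the constant term of $FG$ is $F(i)$. Multiplying the two series shows that it is also $\sum_{r=0}^m w_ra_r$. ∎

**Lemma 6.** *We have $w_0=2+O(0.124^{\,m})$.*

*Proof.* The points of $SL_2(\mathbb Z)\,i$ have imaginary parts $1/(c^2+d^2)$. Those with imaginary part greater than $\frac12$ form the set $i+\mathbb Z$.

Put $q_1=e^{-2\pi\cdot10/19}$. The only pole of $G$ in $0<|q|\le q_1$ is then $q=e^{-2\pi}$. Since $j-1728$ has a double zero there, the form
$$G\,\frac{dq}q=-\frac{E_4(i)^\ell\Delta(i)^m}{E_4^\ell\,\Delta^m}\;d\log(j-1728)$$
has residue $-2$ at that point. Its residue at $q=0$ is $w_0$. Hence
$$w_0-2=\frac1{2\pi i}\oint_{|q|=q_1}G\,\frac{dq}q.$$

On this circle, $E_4(i)^\ell E_4^{2-\ell}/E_6$ is bounded by an absolute constant. Also $|1/\Delta|\le1/\Delta(10i/19)$ there, because $1/\Delta$ has nonnegative coefficients. The product formula and modularity give
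$$\Delta(i)<0.001786,\qquad \Delta(10i/19)=1.9^{12}\,\Delta(1.9i)>2213\cdot6.53\cdot10^{-6}>0.01445.$$
Thus $\Delta(i)/\Delta(10i/19)<0.124$, which proves the lemma. ∎

Write $T=\Theta_\Lambda(1)$ and $T_0=1+n/12$. The Siegel mean value formula [14, Ch. VII, §6], used as in [1], states that for random $\Lambda\in\Omega_n$,
$$\mathbb ET=E_{n/2}(i)=\frac12\sum_{\gcd(c,d)=1}(ci+d)^{-n/2}.$$
The four terms with $c^2+d^2=1$ contribute $2$. For the others, note that
$$\sum_{c^2+d^2\ge2}(c^2+d^2)^{-2}=4\zeta(2)\left(1-3^{-2}+5^{-2}-\cdots\right)-4<2.6.$$
It follows that
$$|\mathbb ET-2|\le\tfrac12\cdot2^{2-n/4}\cdot2.6=5.2\cdot2^{-n/4}.\tag{5}$$
For $n\ge16$ this gives $\mathbb ET\le2.325<T_0$. For $n=8$ we have $\mathbb ET=E_4(i)<1.46<T_0$. So in every dimension, $T_{\min}=\min_{\Omega_n}T$ satisfies
$$w_0\le T_{\min}\le\mathbb ET<T_0.\tag{6}$$

**Parts (a) and (b).** Theorem 2(a) gives, for every $\Lambda\in\Omega_n$,
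$$\frac{\theta^n}{T}=\chi(\Lambda)\le\chi^s(\Lambda)\le\frac{\theta^n}{\min\{T,T_0\}}.\tag{7}$$
Since $T_{\min}<T_0$, both gains have maximum $\theta^n/T_{\min}$, attained exactly when $T=T_{\min}$. Part (b) now follows from Lemma 5.

By (5), (6) and Lemma 6, $T_{\min}=2+O(0.124^{\,n/24})$. Since $0.124\,\theta^{24}<0.124\cdot7.32<0.91$, we obtain
$$\frac{\theta^n}{T_{\min}}=\frac{\theta^n}2+O\big(0.91^{\,n/24}\big).$$

**Part (c).** Let $n\ge16$, so that $T_0\ge7/3$. Since $T\ge w_0$ always,
$$\mathbb E|T-2|\le\mathbb E(T-w_0)+|w_0-2|=O\big(0.124^{\,n/24}\big).$$
By (7), $\chi^s\ne\chi$ requires $T>T_0$, and hence $|T-2|>\frac13$. Markov's inequality gives the first assertion.

Both $T$ and $\min\{T,T_0\}$ are at least $1$ and lie within $|T-2|$ of $2$. So (7) gives $|\chi^s-\frac12\theta^n|\le\frac12\theta^n|T-2|$. Taking expectations proves the second assertion. ∎

## 4. Proof of Theorem 3

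We use the FKG inequality [17] in the following form. Let $\nu$ be a strictly positive probability measure on the subsets of a finite set, with
$$\nu(U\cup U')\,\nu(U\cap U')\ge\nu(U)\,\nu(U')\quad\text{for all }U,U'.$$
Then any two increasing functions have nonnegative covariance under $\nu$.

Below, $\nu$ is the Fortuin–Kasteleyn random-cluster measure of the code. The differential inequality (9) is of the type used by Moore and Shannon and by Grimmett and Piza; see [18, Ch. 2].

### Reduction to the weight enumerator

Let $W(t)=\sum_{c\in C}t^{|c|}$, where $|c|$ is the Hamming weight. In $\Theta_{\Lambda_C}(y)$, an even coordinate contributes $\vartheta(2y)$ and an odd coordinate contributes $\vartheta(y/2)-\vartheta(2y)$. Thus
$$\Theta_{\Lambda_C}(y)=\vartheta(2y)^n\,W(t),\qquad t=t(y)=\frac{\vartheta(y/2)}{\vartheta(2y)}-1.$$
The code $\{00,11\}$ gives a copy of $\mathbb Z^2$, so $\vartheta(y)^2=\vartheta(2y)^2(1+t^2)$. Therefore
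$$\frac1{\Xi_{\Lambda_C}(y)}=P(t):=\frac{W(t)}{(1+t^2)^{n/2}}.\tag{8}$$

The function $t(y)$ is strictly decreasing, because $\log\vartheta(e^s)$ is strictly convex ([13], or Section 5). It tends to $0$ as $y\to\infty$, and Jacobi's formula gives $t(1)=t_*:=\sqrt2-1$. So we must show that $P$ decreases on $(0,t_*]$.

Fix a coordinate $i$ and put
$$W_0(t)=\sum_{c\in C,\ c_i=0}t^{|c|},\qquad W_1(t)=\sum_{c\in C,\ c_i=1}t^{|c|-1},\qquad R_i=\frac{W_1}{W_0}.$$

**Lemma 7.** *For $0<t\le t_*$ we have $R_i(t)\le t$.*

*Proof. Step 1: equality at $t_*$.* For $g:\mathbb F_2\to\mathbb R$, let $\hat g(b)=2^{-1/2}\big(g(0)+(-1)^bg(1)\big)$. Since $C=C^\perp$, Poisson summation on $\mathbb F_2^n$ gives
$$\sum_{c\in C}\prod_{k=1}^ng_k(c_k)=\sum_{c\in C}\prod_{k=1}^n\hat g_k(c_k).$$
For $k\ne i$ take $g_k=(1,t_*)$, which satisfies $\hat g_k=g_k$. Take $g_i=(t_*,-1)$, which satisfies $\hat g_i=-g_i$. The sum then equals its own negative. Hence $t_*W_0(t_*)-W_1(t_*)=0$, that is, $R_i(t_*)=t_*$.

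*Step 2: $R_i$ is a probability.* Let $I=\{1,\dots,n\}\setminus\{i\}$. For $U\subseteq I$, let $C_U$ be the subcode of words supported in $U$. Let $\mathcal A$ be the family of those $U\subseteq I$ for which some $c\in C$ has $c_i=1$ and support in $U\cup\{i\}$. For $U\in\mathcal A$, these words form a coset of $C_U$.

The family $\mathcal A$ is increasing. All weights in $C$ are even and $C$ contains the all-ones word, so $\varnothing\notin\mathcal A$ and $I\in\mathcal A$.

Let $0<t<1$ and $v=t/(1-t)$. For $D\subseteq I$ we have
$$t^{|D|}=(1-t)^{n-1}\sum_{D\subseteq U\subseteq I}v^{|U|}.$$
Apply this to $D=\operatorname{supp}(c)\setminus\{i\}$ and sum over codewords:
$$W_0=(1-t)^{n-1}\sum_{U\subseteq I}v^{|U|}|C_U|,\qquad W_1=(1-t)^{n-1}\sum_{U\in\mathcal A}v^{|U|}|C_U|.$$
Thus $R_i=\nu(\mathcal A)\in(0,1)$, where $\nu(U)$ is proportional to $v^{|U|}|C_U|$.

*Step 3: a differential inequality.* The measure $\nu$ satisfies the FKG condition, because
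$$|C_U|\,|C_{U'}|=|C_U+C_{U'}|\,|C_U\cap C_{U'}|\le|C_{U\cup U'}|\,|C_{U\cap U'}|.$$
Both $\mathbf 1_{\mathcal A}(U)$ and $|U|-\mathbf 1_{\mathcal A}(U)$ are increasing functions of $U$. Hence
$$\frac{dR_i}{d\log v}=\operatorname{Cov}_\nu(\mathbf 1_{\mathcal A},|U|)\ge\operatorname{Var}_\nu(\mathbf 1_{\mathcal A})=R_i(1-R_i).\tag{9}$$
This says that
$$\log\frac{R_i}{1-R_i}-\log\frac{t}{1-t}$$
is nondecreasing in $t$. It vanishes at $t_*$ by Step 1, so it is nonpositive for $t\le t_*$. ∎

Counting the weight of a word coordinate by coordinate and using Lemma 7, we get
$$\frac{tW'(t)}{W(t)}=\sum_{i=1}^n\frac{tR_i(t)}{1+tR_i(t)}\le\frac{nt^2}{1+t^2}\qquad(0<t\le t_*).$$
This is exactly $P'(t)\le0$. As $P$ is a rational function, it is either strictly decreasing on $(0,t_*]$ or identically equal to $P(0)=1$.

In the first case, (8) and the symmetry $y\mapsto1/y$ give the stated monotonicity. In the second case $\Theta_{\Lambda_C}=\vartheta^n$. The integral lattice $\Lambda_C$ then has $2n$ unit vectors, so it is isometric to $\mathbb Z^n$. ∎

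## 5. Proof of Theorem 4

The proof combines two ideas. One is the duplication identity for Gaussians on lattices, exploited in [19]. The other is the use of symmetry in a Poincaré inequality, as in the B-theorem [20].

### Reduction to a variance bound

Let $K$ be any lattice, and choose $k\in K$ with probability proportional to $e^{-|k|^2}$. We prove
$$\operatorname{Var}|k|^2>\mathbb E|k|^2.\tag{10}$$
For $K=\sqrt{\pi e^s}\,\Lambda$, the left side minus the right side equals $\frac{d^2}{ds^2}\log\Theta_\Lambda(e^s)$. So (10) gives strict convexity.

Put $\Gamma=2\pi K^*$ and $\mathbb T=\mathbb R^n/\Gamma$. By Poisson summation,
$$f(u):=\sum_{x\in\Gamma}e^{-|u+x|^2/2}=\text{const}\cdot\sum_{k\in K}e^{-|k|^2/2}e^{ik\cdot u}.$$
This is a smooth, positive, even, nonconstant function on $\mathbb T$. Write $\langle h\rangle=\int_{\mathbb T}hf^2\big/\int_{\mathbb T}f^2$, and set
$$g=\nabla\log f,\qquad A=\nabla^2\log f,\qquad a=\operatorname{tr}A,\qquad b=|g|^2,\qquad c=g^{\mathsf T}Ag.$$
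Here $\nabla^2$ denotes the Hessian, so $\nabla^2f=(A+gg^{\mathsf T})f$. We write $\|\cdot\|$ for the Frobenius norm.

### An exact formula for the variance

Apply Parseval's identity to $\nabla f$, to $\operatorname{tr}\nabla^2f$ and to $\nabla^2f$. This gives
$$\mathbb E|k|^2=\langle b\rangle,\qquad\mathbb E|k|^4=\langle(a+b)^2\rangle=\langle\|A+gg^{\mathsf T}\|^2\rangle.$$
Expanding the last equality yields
$$\langle a^2+2ab\rangle=\langle\|A\|^2\rangle+2\langle c\rangle.\tag{11}$$
The divergences of $f^2g$ and $bf^2g$ integrate to zero on $\mathbb T$. Since $\nabla b=2Ag$, this gives
$$\langle a\rangle=-2\langle b\rangle,\qquad\langle ab+2b^2\rangle=-2\langle c\rangle.\tag{12}$$
By (11) and (12),
$$\begin{aligned}4\operatorname{Var}|k|^2&=4\langle(a+b)^2\rangle-\langle a\rangle^2\\&=\big(\langle a^2\rangle-\langle a\rangle^2\big)+3\langle a^2+2ab\rangle+2\langle ab+2b^2\rangle\\&=\big(\langle a^2\rangle-\langle a\rangle^2\big)+3\langle\|A\|^2\rangle+2\langle c\rangle.\end{aligned}\tag{13}$$

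### Bounding the three terms

The first term in the last line of (13) is nonnegative.

For the third term, $A(u)+\mathrm{Id}$ is the covariance matrix of $u+x$, where $x\in\Gamma$ has weight proportional to $e^{-|u+x|^2/2}$. It is therefore positive semidefinite, and so $c\ge-b$.

For the second term, we claim that
$$\langle\|A\|^2\rangle>2\langle b\rangle.\tag{14}$$
For continuous $h$ on $\mathbb T$, unfolding one factor of $f$ and completing the square gives
$$\int_{\mathbb T}hf^2=\sum_{w\in\Gamma}e^{-|w|^2/4}\int_{\mathbb R^n}h(z-w/2)\,e^{-|z|^2}\,dz.\tag{15}$$
The field $g$ is odd and $\Gamma$-periodic. Hence, for each $w\in\Gamma$,
$$g(-z-w/2)=-g(z+w/2)=-g(z-w/2).$$
So every component of $z\mapsto g(z-w/2)$ has mean zero for the weight $e^{-|z|^2}$.

The Gaussian Poincaré inequality states that a function $\psi$ with mean zero satisfies
$$\int|\nabla\psi|^2e^{-|z|^2}dz\ge2\int\psi^2e^{-|z|^2}dz,$$
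with equality only for linear $\psi$. Apply it to each component of $g(z-w/2)$, then sum over the components and over $w$ using (15). This gives (14). The inequality is strict because $g$ is bounded and not identically zero.

Substituting the three bounds into (13), we get
$$4\operatorname{Var}|k|^2>6\langle b\rangle-2\langle b\rangle=4\,\mathbb E|k|^2,$$
which is (10).

### Consequences

If $\Lambda$ is formally unimodular, the strictly convex function $ns/4+\log\Theta_\Lambda(e^s)$ is even in $s$ by Jacobi's formula. Its unique minimum is therefore at $s=0$. This is (1).

For sharpness, the lattice $L_\lambda=\lambda\mathbb Z\oplus\lambda^{-1}\mathbb Z$ is isodual, and
$$\Theta_{L_\lambda}(y)=\lambda\,y^{-1/2}\,\vartheta(\lambda^2y)\,\vartheta(\lambda^2/y).$$
For $\Lambda=L_\lambda^{n/2}$ it follows that $\Theta_\Lambda(y)/\Theta_\Lambda(1)\to y^{-n/4}$ as $\lambda\to\infty$. So the left side of (1) tends to the right side. ∎

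## 6. Proof of Theorem 2(b)

We take a random symplectic Kneser neighbour of $L_\lambda^{n/2}$. The notation $S$, $\mu$, $V$ is that of Section 2.

As $\lambda\to\infty$, the variance of $S$ tends to $0$ for $\lambda\mathbb Z$. For $\lambda^{-1}\mathbb Z$ it tends to the continuous Gaussian value $\frac12$. Fix $\lambda$ so that the variance for $L_\lambda$ is at most $0.52$. Then for the isodual lattice $M=L_\lambda^{n/2}$, the variable $S$ has mean $\mu$ and variance at most $0.26n$.

The number $\Theta_M(1)$ grows exponentially in $n$. For large $n$, Bertrand's postulate gives a prime $p$, also exponentially large, with
$$\tau:=\Theta_M(1)/p\in[4n,8n].$$

**The neighbours.** Let $J$ be rotation by a right angle in each of the $n/2$ planes. The alternating form $\omega(x,x')=Jx\cdot x'$ is integral and unimodular on $M$. For $v\in M\setminus pM$ define
$$M_v=\{x\in M:\omega(x,v)\in p\mathbb Z\},\qquad\Lambda_v=M_v+\mathbb Z\,\frac vp.$$
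The lattice $M_v$ contains $v$ and $pM$, equals $M\cap\Lambda_v$, and has index $p$ in both $M$ and $\Lambda_v$. So $\Lambda_v$ has volume one. Since $\omega$ is integral on $\Lambda_v$, we get $J\Lambda_v=\Lambda_v^*$. Thus $\Lambda_v$ is isodual.

By Jacobi's formula and the inclusion $M_v^*\supseteq M^*$,
$$\Theta_{\Lambda_v}(1)\ge\Theta_{M_v}(1)=p^{-1}\Theta_{M_v^*}(1)\ge p^{-1}\Theta_{M^*}(1)=\tau.\tag{16}$$

**Averaging.** The lattice $\Lambda_v$ depends only on $v$ modulo $p^2M$. Choose $v$ uniformly among the $p^{2n}-p^n$ admissible classes, and fix $w\in M\setminus pM$.

- The probability that $w\in\Lambda_v$ is $(p^{n-1}-1)/(p^n-1)\le1/p$.
- If $w/p\in\Lambda_v$, then $w\in rv+pM_v$ for some $1\le r<p$. This forces $M_v=M_w$ and $rv\in w+pM_w$. At most $(p-1)p^{n-1}$ classes $v$ qualify, so the probability is at most $p^{-n}$.

Hence, for every function $h\ge0$,
$$\mathbb E\sum_{x\in\Lambda_v}h(x)\le\sum_{x\in pM}h(x)+\frac1p\sum_{x\in M}h(x)+\frac1{p^n}\sum_{x\in p^{-1}M}h(x).\tag{17}$$

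We apply (17) with $h=e^{-S}$ and with $h=(S-\mu)^2e^{-S}$. The first and third terms on the right are then combinations of derivatives of order at most two, at $y=1$, of
$$\Theta_M(p^2y)\qquad\text{and}\qquad p^{-n}\Theta_M(y/p^2)=y^{-n/2}\Theta_M(p^2/y).$$
At $y=1$, the function $\Theta_M(p^2y)-1$ and its first two derivatives are $O(ne^{-\delta p^2})$, where $\delta>0$ depends only on $\lambda$. So these two terms equal $h(0)+o(1)$ and $\int_{\mathbb R^n}h+o(1)$.

The two integrals are $\int e^{-S}=1$ and $\int(S-\mu)^2e^{-S}=\mu^2+n/2$. Also $2\mu^2=n^2/8\le n\tau/32$. For large $n$ we therefore have
$$\mathbb E\,\Theta_{\Lambda_v}(1)\le\tau+3,\qquad\mathbb E\sum_{x\in\Lambda_v}(S-\mu)^2e^{-S}\le2\mu^2+\frac n2+1+0.26\,n\tau\le0.3\,n\tau.$$

**Conclusion.** By Markov's inequality, with probability at least $1-\frac13-\frac12>0$ both
$$\Theta_{\Lambda_v}(1)\le3(\tau+3)\le25n\qquad\text{and}\qquad\sum_{x\in\Lambda_v}(S-\mu)^2e^{-S}\le0.6\,n\tau$$
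hold. For such a $v$, (16) shows that the variance of $S$ for $\Lambda_v$ is at most $0.6n$. By (2),
$$(\log\Xi_{\Lambda_v})'(1)=0,\qquad(\log\Xi_{\Lambda_v})''(1)\ge nV-0.6n>0.$$
So $y=1$ is a strict local minimum of $\Xi_{\Lambda_v}$, and $\chi^s(\Lambda_v)>\chi(\Lambda_v)$. ∎
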